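\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\roman*)}}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\alt}{\mathrm{Alt}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\F}{\mathbb{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title[Distinguishing quasiprimitive and semiprimitive groups]{Distinguishing quasiprimitive and semiprimitive groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A permutation group has distinguishing number at most two when some subset of its domain has trivial stabiliser. Devillers, Harper and Morgan proved that this holds for every imprimitive semiprimitive group other than $\GL(2,3)$ of degree eight, and in particular for every imprimitive quasiprimitive group. We deduce their theorem from the results of Seress and Dolfi on primitive groups by a short elementary argument, with no further use of a computer.
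\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a permutation group on a finite set $\Omega$. A colouring of $\Omega$ is \emph{distinguishing} if no non-identity element of $G$ preserves it, and the \emph{distinguishing number} $D(G)$ is the fewest colours in such a colouring. Thus a non-trivial group $G$ has $D(G)=2$ exactly when the setwise stabiliser $G_A$ is trivial for some $A \subseteq \Omega$.

For primitive groups this invariant is completely understood. We have $D(\sym(n))=n$ and $D(\alt(n))=n-1$, and Cameron, Neumann and Saxl \cite{CNS} showed that only finitely many other primitive groups need more than two colours. Seress \cite[Theorem~2]{Seress} found that there are 43 of them, and Dolfi \cite[Lemma~1]{Dolfi} determined how many colours each one needs. We use the following part of their work (see also \cite[Table~1]{HP}).

\begin{theorem}[Seress, Dolfi]\label{t:prim}
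Let $X \leq \sym(n)$ be primitive, with $\alt(n) \not\leq X$. Then either $D(X) \leq 3$, or $D(X)=4$ and $(X,n)$ is one of
\begin{equation}\label{e:five}
(\PGL(2,5),6), \quad (\PSL(3,2),7), \quad (\AGL(3,2),8), \quad (\M_{11},11), \quad (\M_{12},12).
\end{equation}
\end{theorem}

A transitive group is \emph{quasiprimitive} if it has no non-trivial intransitive normal subgroup, and \emph{semiprimitive} if all its intransitive normal subgroups are semiregular. Duyan, Halasi and Mar\'oti \cite[Lemma~2.7]{Pyber} extended the bound $D(G) \leq 4$ to quasiprimitive groups not containing $\alt(\Omega)$. Devillers, Harper and Morgan \cite{DHM} then obtained the exact values in both classes. Our purpose is to give a simpler proof of their two theorems.

\begin{theorem}\label{t:qp}
Every imprimitive quasiprimitive group has distinguishing number $2$.
\end{theorem}

\begin{theorem}\label{t:sp}
Every semiprimitive group that is not quasiprimitive has distinguishing number $2$, with one exception: the group $\GL(2,3)$ on the non-zero vectors of $\F_3^2$, whose distinguishing number is $3$.
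\end{theorem}

The proof in \cite{DHM}, which is the only one known to us, first settles the quasiprimitive case and then studies a minimal counterexample to Theorem~\ref{t:sp}. Both stages work through the 43 groups of Seress. The argument uses a classification of semiprimitive covers of alternating and symmetric groups \cite[Theorem~1.7]{MPR}, Schur multipliers, modular representations and a second cohomology group. It also needs several \textsc{Magma} computations, one of which treats all imprimitive semiprimitive groups of degree at most 47.

We prove the two theorems together. Beyond textbook facts, for which we refer to \cite{DM}, the only result we quote is Theorem~\ref{t:prim}. That theorem depends on the classification of finite simple groups and on computation, and neither is used anywhere else.

The starting point is that a subset of $\Omega$ can meet a block of size $m$ in any of $m+1$ cardinalities. Two colours on the points therefore give $m+1 \geq 3$ colours on the blocks, and by Theorem~\ref{t:prim} this is almost always enough. Of the 43 groups, only the five in \eqref{e:five} survive, and only with blocks of size two. An elementary lemma on normal subgroups reduces the alternating and symmetric groups to three small cases, and everything that remains can be done by hand.

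Telling blocks apart by intersection sizes is not new. It is done in \cite[Lemma~2.7]{Pyber} and \cite[Lemma~2.2(ii)]{DHM}, where all the sizes are taken to be different. We instead let the sizes form a distinguishing colouring of the blocks, in the spirit of Chan's theorem on wreath products \cite[Theorem~2.3]{Chan}. In the small cases we count the subsets fixed by elements of prime order, a standard method (see \cite{CNS,RS}), but we do so only among subsets with prescribed intersection sizes.

Section~\ref{s:reductions} contains the reduction lemmas and Section~\ref{s:small} treats the small cases. The theorems are deduced in Section~\ref{s:proof}.

\section{Reduction lemmas}\label{s:reductions}

In this section and the next, $G \leq \sym(\Omega)$ is semiprimitive and $\Sigma$ is a $G$-invariant partition of $\Omega$ into $n \geq 2$ blocks of size $m \geq 2$. Let $X = G^\Sigma$ be the group induced on $\Sigma$ and let $N$ be the kernel of this action. Being normal and intransitive, $N$ is semiregular, so $|N|$ divides $m$. We write $G_\sigma$ and $G_{(\sigma)}$ for the setwise and pointwise stabilisers of a block $\sigma$.

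A \emph{lift} of $y \in X$ is an element of $G$ that induces $y$. Each $y$ has $|N| \leq m$ lifts, and since $N$ is semiregular, \emph{at most one lift of $y$ fixes a given point of $\Omega$}. In particular, $G_{(\sigma)}$ acts faithfully on $\Sigma$.

A \emph{pattern} is a colouring $c \colon \Sigma \to \{0,1,\dots,m\}$ in which the colour $1$ occurs. A set $A \subseteq \Omega$ \emph{has pattern $c$} if $|A \cap \sigma| = c(\sigma)$ for all $\sigma \in \Sigma$. Whenever a pattern has been chosen, $Y$ denotes its stabiliser in $X$.

\begin{lemma}\label{l:pattern}
If $A$ has pattern $c$, then $G_A$ acts faithfully on $\Sigma$ as a subgroup of $Y$. Consequently, if $D(X) \leq m+1$, then $D(G)=2$.
\end{lemma}

\begin{proof}
Clearly $G_A$ preserves $c$. If $c(\sigma)=1$, then $G_A \cap N$ fixes the unique point of $A \cap \sigma$, so $G_A \cap N=1$. If $D(X) \leq m+1$, then the colours of a distinguishing colouring of $\Sigma$ can be named so that it is a pattern. Then $Y=1$, so $G_A=1$.
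\end{proof}

When $Y$ is small but not trivial, we can still vary $A$ within its pattern. Suppose that $m=2$, fix a pattern $c$, and let $C$ be the set of blocks of colour $1$. There are $2^{|C|}$ sets with pattern $c$, one for each choice of a point from every block in $C$. For $y \in Y$, let $p(y)$ be the proportion of these sets that are stabilised by some lift of $y$. Let $\ell(y)$ be $|C|$ minus the number of orbits of $\langle y \rangle$ on $C$.

\begin{lemma}\label{l:count}
Let $m=2$ and let $c$ be a pattern.
\begin{enumerate}
\item Every $y \in Y$ satisfies $p(y) \leq 2^{1-\ell(y)}$. If $y$ fixes a block in $C$, then $p(y) \leq 2^{-\ell(y)}$.
\item Let $\langle y_1 \rangle, \dots, \langle y_r \rangle$ be the subgroups of $Y$ of prime order. If $\sum_i p(y_i) < 1$, then $D(G)=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A set with pattern $c$ that is stabilised by a given lift of $y$ is determined by its point in one block from each $\langle y \rangle$-orbit on $C$. So each of the at most two lifts contributes at most $2^{-\ell(y)}$ to $p(y)$. If $y$ fixes $\sigma \in C$, then a lift that contributes fixes both points of $\sigma$, and there is at most one such lift. This gives (i).

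In (ii), some set $A$ with pattern $c$ is stabilised by no lift of any $y_i$. The image of $G_A$ in $Y$ then has no subgroup of prime order, so $G_A=1$ by Lemma~\ref{l:pattern}.
\end{proof}

So far we have used only that $N$ is semiregular. This cannot suffice, as $\sym(n) \times C_2$ on $\{1,\dots,n\} \times \{1,2\}$ needs more than two colours when $n \geq 5$. The next lemma shows how semiprimitivity excludes such examples.

\begin{lemma}\label{l:normal}
Let $n \geq 4$ and $\sigma \in \Sigma$. Let $L \leq G_{(\sigma)}$ be a normal subgroup of $G_\sigma$ that is $2$-transitive on $\Sigma \setminus \{\sigma\}$. For each block $\rho=\sigma^g$, put $L(\rho)=L^g$. Then $L_\tau \not\leq L(\tau)$ for every block $\tau \neq \sigma$.
\end{lemma}

\begin{proof}
The groups $L(\rho)$ are well defined because $L$ is normal in $G_\sigma$. Suppose that $L_\tau \leq L(\tau)$ for some $\tau \neq \sigma$. Since $G$ is $2$-transitive on $\Sigma$, we have $L(\rho)_\pi \leq L(\pi)$ for all blocks $\rho$ and $\pi$. This has two consequences.
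\begin{enumerate}[(a)]
\item An orbit of $L(\rho)$ on $\Omega$ meets each block $\pi$ at most once, since $L(\rho)_\pi$ fixes $\pi$ pointwise.
\item If $\rho \neq \pi$, then $L(\rho) \cap L(\pi) = L(\rho)_\pi$ is transitive on $\Sigma \setminus \{\rho,\pi\}$.
\end{enumerate}

Write $\alpha \sim \beta$ if $\beta \in \alpha^{L(\rho)}$ for some block $\rho$. We claim that then $\beta \in \alpha^{L(\pi)}$ for \emph{every} block $\pi$ containing neither $\alpha$ nor $\beta$. We may assume that $\pi \neq \rho$ and $\alpha \neq \beta$, so $\alpha,\beta \notin \rho$. By (b), some $g \in L(\rho) \cap L(\pi)$ maps the block of $\alpha$ to the block of $\beta$, and $\alpha^g=\beta$ by (a). This proves the claim.

If $\alpha \sim \beta \sim \gamma$, then, as $n \geq 4$, some block contains none of these three points, and the claim gives $\alpha \sim \gamma$. Thus $\sim$ is an equivalence relation, and its classes are the orbits of the normal subgroup $M=\langle L(\rho) : \rho \in \Sigma \rangle$ of $G$. By (a), distinct points of a block are inequivalent, so $M$ is intransitive. But $1 \neq L \leq M$ fixes a point, so $M$ is not semiregular. This contradicts semiprimitivity.
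\end{proof}

The following consequence takes the place of \cite[Theorem~1.7]{MPR}.

\begin{lemma}\label{l:alt}
If $\alt(\Sigma) \leq X$ and $m \leq n-2$, then $(n,m)$ is $(4,2)$, $(5,3)$ or $(6,3)$.
\end{lemma}

\begin{proof}
Suppose not. Then $n \geq 7$, or $(n,m)$ is $(5,2)$, $(6,2)$ or $(6,4)$. Fix distinct blocks $\sigma$ and $\tau$. The group $X_\sigma$ is $\alt(n-1)$ or $\sym(n-1)$, and $G_{(\sigma)}$ embeds in it as a normal subgroup of index at most $|G_\sigma:G_{(\sigma)}| \leq m!$. This subgroup contains $\alt(n-1)$. Indeed, for $n \geq 6$ it is non-trivial because $m! < (n-1)!/2$, and for $n=5$ it has index at most $2$.

Let $L \cong \alt(n-1)$ consist of the elements of $G_{(\sigma)}$ that are even on $\Sigma$. Then $L$ satisfies the hypotheses of Lemma~\ref{l:normal}, and $|G_\sigma:L|$ is $|N|$ or $2|N|$. So the image of $L_\tau \cong \alt(n-2)$ in $G_\tau/L(\tau)$ has order dividing $2m$. If $n \geq 7$, then $L_\tau$ is simple of order greater than $2m$. If $n \leq 6$, then $2m$ is a power of $2$, whereas $L_\tau$ is generated by elements of order $3$. In both cases the image is trivial, contrary to Lemma~\ref{l:normal}.
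\end{proof}

\section{Small cases}\label{s:small}

We now treat the five groups of Theorem~\ref{t:prim} and the three pairs of Lemma~\ref{l:alt}.

\begin{lemma}\label{l:five}
If $m=2$ and $(X,n)$ appears in \eqref{e:five}, then $D(G)=2$.
\end{lemma}

\begin{proof}
In each case we give a pattern to which Lemma~\ref{l:count}(ii) applies.

\smallskip
\emph{Case 1: $X$ is $\PGL(2,5)$ or $\PSL(3,2)$.} Choose three elements of $\Sigma$ whose pointwise stabiliser in $X$ is trivial, namely any three points of the projective line, or a basis of $\F_2^3$. Give them the colours $0,2,2$ and give the rest the colour $1$. Then $|Y| \leq 2$. In either group, an involution with a fixed point moves exactly four points. So if $1 \neq y \in Y$, then $y$ swaps the two blocks of colour $2$ and acts on $C$ as a transposition. Since $|C| \geq 3$, it fixes a block in $C$, and $p(y) \leq \frac12$.

\smallskip
\emph{Case 2: $X$ is $\M_{11}$ or $\M_{12}$.} Here $X$ is sharply $(n-7)$-transitive. Let $\Delta$ be a set of $n-9$ blocks. The pointwise stabiliser of $\Delta$ in $X$ is sharply $2$-transitive on the other nine blocks, so it has a regular normal Sylow subgroup $C_3^2$. The setwise stabiliser $X_\Delta$ normalises this subgroup. It therefore acts on the nine blocks by affine transformations of a plane over $\F_3$, and it does so faithfully because $9 \geq n-7$.

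Identify this plane with $\{x \in \F_3^3 : x_1+x_2+x_3=1\}$, which consists of the rearrangements of $(1,0,0)$, $(2,2,0)$ and $(1,1,2)$. Give $\Delta$ the colour $0$, the three unit vectors the colour $2$, and the other six vectors the colour $1$. The unit vectors form an affine basis, so $Y$ lies in the group $\sym(3)$ of coordinate permutations. This group acts on $C$ as two copies of its natural action. Each of its three involutions has $\ell=2$ and fixes a block in $C$, while an element of order $3$ has $\ell=4$. Hence
\[
\sum_i p(y_i) \leq 3 \cdot \tfrac14 + \tfrac18 < 1.
\]

\smallskip
\emph{Case 3: $X=\AGL(3,2)$.} Identify $\Sigma$ with $V=\F_2^3$ and let $C=\{b_1,b_2,b_3,b_4\}$ be an affine basis, so that $X_C \cong \sym(C)$. The other four points are $b_1',\dots,b_4'$, where $b_i'=\sum_{j \neq i} b_j$, and $X_C$ permutes them as it permutes the $b_i$. Give $C$ the colour $1$, give $b_1',b_2'$ the colour $0$, and give $b_3',b_4'$ the colour $2$. Then $Y=\{1,y,z,yz\}$, where $y$ and $z$ act on $C$ as $(b_1\,b_2)$ and $(b_3\,b_4)$. As $\ell(yz)=2$, we have $p(yz) \leq \frac12$. It suffices to prove that $p(y)=0$, for then $p(z)=0$ by symmetry.

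Take $\sigma=b_4$ as the origin of $V$, and let $\tau=b_3$ and $L=G_{(\sigma)}$. The group $L$ embeds with index at most $2$ in the simple group $X_\sigma=\GL(3,2)$, so it maps isomorphically onto $X_\sigma$. By Lemma~\ref{l:normal}, $L_\tau \cong \sym(4)$ does not fix $\tau$ pointwise. Hence $L \cap G_{(\tau)}$ is the unique subgroup of index $2$ in $L_\tau$, which is the preimage of $\alt(3)$ under the surjection
\[
L_\tau \to \GL(V/\langle b_3 \rangle) \cong \sym(3).
\]
Now $y$ induces an involution on $V/\langle b_3 \rangle$, so no lift of $y$ fixes both $\sigma$ and $\tau$ pointwise. But a lift of $y$ stabilising a set with our pattern would do so, since $\sigma,\tau \in C$. Thus $p(y)=0$.
\end{proof}

\begin{lemma}\label{l:three}
If $m=3$ and $n \in \{5,6\}$, then $D(G)=2$.
\end{lemma}

\begin{proof}
Give the blocks $\sigma_1,\dots,\sigma_5$ the colours $1,1,2,2,0$, and give the sixth block, if there is one, the colour $3$. A set $A$ with this pattern is specified by four points $\alpha_i \in \sigma_i$: the points $\alpha_1,\alpha_2$ that it contains and the points $\alpha_3,\alpha_4$ that it omits. Fix $\alpha_1$ and $\alpha_3$.

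By Lemma~\ref{l:pattern}, a non-identity element $g \in G_A$ is a lift of $(\sigma_1\,\sigma_2)$, of $(\sigma_3\,\sigma_4)$, or of their product. In the first case $g$ fixes $\alpha_3$, which determines $g$ and hence $\alpha_2=\alpha_1^g$. This case is therefore avoided by excluding at most one value of $\alpha_2$. The second is likewise avoided by excluding at most one value of $\alpha_4$. At least four pairs $(\alpha_2,\alpha_4)$ remain. The product has at most three lifts $g$, and each excludes only the pair $(\alpha_1^g,\alpha_3^g)$. So some pair gives $G_A=1$.
\end{proof}

\begin{lemma}\label{l:eight}
If $m=2$, $n=4$ and $X=\sym(4)$, then $G$ is $\GL(2,3)$ acting on the non-zero vectors of $\F_3^2$. This group has distinguishing number $3$.
\end{lemma}

\begin{proof}
A group of order $12$ on eight points is neither transitive nor semiregular, so $G$ has no normal subgroup of order $12$. In particular $G \not\cong \sym(4)$, so $|N|=2$. The preimage $R$ of the normal Klein four-subgroup of $X$ is a regular normal subgroup of $G$. Thus $G=R \rtimes G_\alpha$ for $\alpha \in \Omega$, with $|G_\alpha|=6$.

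An element $x \in G_\alpha$ of order $3$ permutes the non-identity elements of $R/N$ cyclically. As $N$ is central, all elements of $R \setminus N$ have the same square, so $R$ is $C_2^3$ or $Q_8$. In the first case $R\langle x \rangle \cong C_2 \times \alt(4)$ has index $2$ in $G$, and its elements of order $3$ generate a normal subgroup of $G$ of order $12$. Hence $R \cong Q_8$. Identifying $\Omega$ with $R$ makes $G_\alpha$ a subgroup of order $6$ in $\mathrm{Aut}(Q_8) \cong \sym(4)$, and all such subgroups are conjugate. So, up to permutational isomorphism, only one group of order $48$ has a regular normal subgroup $Q_8$. This group is $\GL(2,3)$.

Giving two basis vectors a colour each, and all other vectors a third, shows that $D(G) \leq 3$. Suppose that $G_A=1$, where $A$ meets $k$ of the four blocks $\{\pm v\}$ in one point and contains $j$ of them. The $48$ images of $A$ share these parameters, so $2^k\binom{4}{k}\binom{4-k}{j} \geq 48$, which forces $k=2$. Let $u$ and $v$ be the two vectors in $A$ whose negatives are not in $A$. The linear map interchanging $u$ and $v$ preserves each of the other blocks $\{\pm(u+v)\}$ and $\{\pm(u-v)\}$, so it stabilises $A$. This contradiction shows that $D(G)=3$.
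\end{proof}

\section{Proofs of the main results}\label{s:proof}

\begin{proof}[Proof of Theorems~\ref{t:qp} and~\ref{t:sp}]
In both theorems the group $G$ is semiprimitive and imprimitive. Choose a non-trivial $G$-invariant partition $\Sigma$ with as few blocks as possible, say $n \geq 2$ blocks of size $m \geq 2$. Then $X=G^\Sigma$ is primitive. Suppose that $D(G)>2$. Lemma~\ref{l:pattern} gives
\[
n \geq D(X) \geq m+2 \geq 4.
\]

If $\alt(\Sigma) \not\leq X$, then Theorem~\ref{t:prim} shows that $m=2$ and that $(X,n)$ appears in \eqref{e:five}, contrary to Lemma~\ref{l:five}. So $\alt(\Sigma) \leq X$, and Lemmas~\ref{l:alt} and~\ref{l:three} leave only $(n,m)=(4,2)$. Since $D(\alt(4))=3$, we have $X=\sym(4)$. By Lemma~\ref{l:eight}, $G$ is $\GL(2,3)$ of degree $8$ and $D(G)=3$.

Finally, the centre of $\GL(2,3)$ is semiregular and intransitive, and every other non-trivial normal subgroup contains the regular subgroup $Q_8$. So this group is semiprimitive but not quasiprimitive. It is therefore the unique exception in Theorem~\ref{t:sp}, and Theorem~\ref{t:qp} has none.
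\end{proof}

\end{document}
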